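\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\1}{\mathbf{1}}

\title{Limits of Low-Degree Polynomials in Index and Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study index codes whose encoder is a polynomial map and whose decoders are unrestricted. We show that such codes can miss capacity by nearly the largest possible factor: there are explicit $n$-vertex graphs with a code of rate $n^{o(1)}$ on which every encoder of degree $o(\log n)$, over any finite abelian group, has rate $n^{1-o(1)}$. We also show that, over a fixed finite field of characteristic greater than $d$, almost every graph requires degree-$d$ scalar codes of length $n^{\Omega(1)}$.
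\end{abstract}

\section{Introduction}

Linear codes do not suffice for communication over general networks, but little is known about which larger classes of codes do.

A convenient setting for this question is \emph{index coding}, introduced by Birk and Kol~\cite{BK}. Each vertex of a graph wants a message and already knows those wanted by its neighbors, and a sender must satisfy all vertices with one short broadcast. Bar-Yossef, Birk, Jayram and Kol~\cite{BBJK} characterized the optimal length of a binary linear code, and conjectured that non-linear codes do no better.

Lubetzky and Stav~\cite{LS} refuted this with a gap of $n^{1-o(1)}$ against linear codes over any one field, and of $n^{1/2-o(1)}$ against scalar linear codes over all fields at once. Dougherty, Freiling and Zeger~\cite{DFZ} had earlier found a network on which linear codes fall short even if messages are vectors, or elements of a module. This phenomenon was carried over to index coding in~\cite{ESG,AHLSW}, and Blasiak, Kleinberg and Lubetzky~\cite{BKL} obtained a polynomial gap for vector linear codes.

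The next class to consider is that of polynomial maps of low degree, and it is strictly more powerful. For instance, the non-linear solution in~\cite{DFZ} combines addition in $\mathbb Z_4$ with addition in $\F_2^2$, and is quadratic in the message bits. Riis and Gadouleau~\cite{RG} showed, in a related model, that low-degree solutions over large fields can be made linear when the decoders also have low degree. Their argument does not cover general decoders, which may count, test for zero or invert a polynomial system.

The same obstacle appears for \emph{random} graphs. Haviv and Langberg~\cite{HL} proved that linear codes for $G(n,1/2)$ have length $\Omega(\sqrt n)$, and Golovnev, Regev and Weinstein~\cite{GRW} determined the correct order $n/\log n$. For arbitrary codes, it is open whether the length must grow polynomially.

\medskip
This paper asks whether polynomial encoders of some bounded degree, with arbitrary decoders, come close to capacity on every instance. We show that they do not. We also prove a polynomial lower bound for such codes on random graphs.

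\subsection{The linear case}

Our argument for random graphs is easiest to see for linear codes, where it gives a weak form of the known bounds. Write $N(v)$ for the neighborhood of a vertex $v$. The only property of random graphs that we use is the following.

\begin{lemma}[Sampling]\label{lem:sampling}
Fix a collection of $e^{o(n)}$ pairs $(U,\mathcal F)$, where $U\subseteq[n]$ has size at most $n/4$ and $\mathcal F$ contains at least half of the subsets of $U$. With probability $1-o(1)$ over $G(n,1/2)$, every pair has at least $n/4$ vertices $v\notin U$ with $U\setminus N(v)\in\mathcal F$.
\end{lemma}

\begin{proof}
The sets $U\setminus N(v)$, $v\notin U$, are independent uniform subsets of $U$, and in expectation at least $3n/8$ of them lie in $\mathcal F$. Apply the Chernoff bound and a union bound.
\end{proof}

\begin{proposition}\label{prop:linear}
Fix a finite field $\F$. With probability $1-o(1)$, no linear map $E:\F^n\to\F^t$ with $t=\lfloor n^{1/4}\rfloor$ is an index code for $G(n,1/2)$.
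\end{proposition}

\begin{proof}
Let $w=\lceil t\log_2|\F|\rceil+1$, and let $W$ be the span of the $t$ linear forms making up $E$. While $W$ contains a nonzero form with at most $tw$ nonzero coefficients, set the variables of that form to zero. Each step lowers $\dim W$, so at most $t^2w=o(n)$ variables are deleted.

We can now greedily choose $w$ disjoint sets of at most $t$ variables such that restriction to each set is injective on $W$. Let $U$ be their union. Every nonzero form in $W$ has at least $w$ nonzero coefficients in $U$. Since $|\F|^t2^{-w}\le1/2$, restriction to $F$ is injective on $W$ for at least half of the sets $F\subseteq U$.

This family of sets is determined by $U$ and the columns of $E$ in $U$, for which there are at most $(n+1)^{tw}|\F|^{t^2w}=e^{o(n)}$ choices. By Lemma~\ref{lem:sampling}, the family contains $F=U\setminus N(v)$ for some undeleted $v\notin U$. Column $v$ of $E$ is then spanned by the columns in $F$. Hence $E(x)=0$ for some $x$ supported on $F\cup\{v\}$ with $x_v=1$, and $v$ cannot tell $x$ from $0$.
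\end{proof}

\subsection{Main results and outline of the paper}

\begin{definition}[Index code]
Let $G$ be a graph with vertex set $V$, and let $A,B$ be finite sets with $|A|\ge2$. A map $E:A^V\to B$ is an \emph{index code with error $\varepsilon$} if every $v\in V$ has a function of $E(x)$ and $(x_u)_{u\in N(v)}$ that equals $x_v$ for all but at most an $\varepsilon$-fraction of the $x\in A^V$. Its \emph{rate} is $\log|B|/\log|A|$. When no error is mentioned, we mean $\varepsilon=0$.
\end{definition}

\begin{definition}[Degree]
A map $E$ between abelian groups has \emph{degree at most $d$} if $\Delta_{g_1}\cdots\Delta_{g_{d+1}}E=0$ for all $g_1,\dots,g_{d+1}$, where $\Delta_gE(x)=E(x+g)-E(x)$.
\end{definition}

This includes tuples of degree-$d$ polynomials over any finite field or ring, with any block length, as well as time-sharing between such codes. Let $H$ denote the binary entropy function. Our first result is the following.

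\begin{theorem}\label{thm:explicit}
Let $d\ge1$ and $m\ge64d$ be integers, and put $n=2^{m+1}$ and $\delta=\sqrt{d/m}$. There is an explicit graph on $n$ vertices such that:
\begin{enumerate}
\item it has an index code with binary messages and rate at most $2n^{H(4\delta)}\log m$;
\item for all finite abelian groups $A$ and $B$, every index code $A^n\to B$ of degree at most $d$ and error $1/10$ has rate at least $n^{1-H(\delta)}/12$.
\end{enumerate}
\end{theorem}

The gap is $n^{1-o(1)}$ when $d=o(\log n)$, and it remains polynomial when $d$ is a small constant multiple of $\log n$. No gap can exceed $n$, since sending every message is a linear code of rate $n$.

An index coding instance is also a network with $n$ source--sink pairs. All sources feed one shared edge of unit capacity, which feeds all sinks, and side information travels along direct edges. All edges other than the shared one have unlimited capacity. We therefore obtain:

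\begin{corollary}
Let $d=o(\log n)$. For infinitely many $n$ there is a multiple-unicast network on $2n+2$ nodes with the following property. Any code in which the shared edge carries a degree-$d$ function of the messages achieves at most an $n^{-1+o(1)}$ fraction of the symmetric capacity.
\end{corollary}

Theorem~\ref{thm:explicit} is proved in Section~\ref{sec:explicit}. The proof exploits algebraic structure that a typical graph lacks. Our second result shows that low-degree codes are long on typical graphs too.

\begin{theorem}\label{thm:random}
For every $d\ge1$ and every finite field $\F$ of characteristic greater than $d$, there is $c>0$ such that the following holds with probability $1-o(1)$. Every index code $E:\F^n\to\F^t$ for $G(n,1/2)$ given by polynomials of degree at most $d$ has $t\ge n^c$.
\end{theorem}

The proof, in Section~\ref{sec:random}, follows the plan of Proposition~\ref{prop:linear}. The weight of a linear form is replaced by the relative rank of Lampert and Ziegler~\cite{LZ}. The main work is to show that high relative rank is witnessed by few coordinates and survives random restriction.

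\begin{remark}
Theorem~\ref{thm:explicit} gives a complete negative answer to the question of whether bounded degree suffices. Theorem~\ref{thm:random} is only a partial answer to the problem for random graphs. It does not cover unrestricted encoders or small characteristic, and its exponent is small.
\end{remark}

Section~\ref{sec:discussion} compares our methods with earlier ones and lists some open problems.

\subsection{Notation}

Logarithms are in base $2$. We write $\binom{m}{\le k}=\sum_{j\le k}\binom mj$, and use the bound $\binom{m}{\le\alpha m}\le2^{H(\alpha)m}$ for $\alpha\le1/2$. For $u\in\{0,1\}^m$ and $S\subseteq[m]$, let $u^S=\prod_{i\in S}u_i$. We identify $\F^S$ with the space of vectors supported on $S$. A \emph{form} is a homogeneous polynomial. A \emph{$\sigma$-random} subset contains each element independently with probability $\sigma$.

\section{Explicit graphs}\label{sec:explicit}

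For a prime $p$, let $G_p$ be the graph on $\{0,1\}^m$ in which two points are adjacent if their Hamming distance is a positive multiple of $p$. Graphs of this kind go back to Frankl and Wilson~\cite{FW}. Their dependence on the characteristic was exploited by Alon~\cite{Alon} and by Lubetzky and Stav~\cite{LS}. Our example is the disjoint union of two of them.

\subsection{A lower bound from correlated inputs}

We run the code on one input for each receiver. The inputs are correlated so that all the broadcasts have a short joint description, while each receiver recovers an independent random symbol.

\begin{lemma}\label{lem:correlated}
Let $E:A^V\to B$ be an index code of degree at most $d$ and error $1/10$, and let $A'$ be a subgroup of $A$. Identify a set $\Omega\subseteq V$ with $\{0,1\}^m$. Suppose that for each $v\in\Omega$ there is a multilinear integer polynomial $h_v$ of degree at most $L$ such that:
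\begin{itemize}
\item $h_v(u)=0$ whenever $u\in\Omega$ is adjacent to $v$;
\item $h_v(v)$ is coprime to $|A'|$.
\end{itemize}
Then
\[
\binom{m}{\le dL}\log|B|\ \ge\ \frac{2^m}{3}\log|A'|.
\]
\end{lemma}

\begin{proof}
We may assume that $|A'|\ge2$. Choose $x\in A^V$ and $z\in(A')^\Omega$ uniformly and independently. For $u\in\Omega$, define $x^{(u)}\in A^V$ by
\[
x^{(u)}_v=x_v+h_v(u)z_v\quad(v\in\Omega),\qquad x^{(u)}_v=x_v\quad(v\notin\Omega).
\]
Then $x^{(u)}=x+\sum_{|S|\le L}u^Sg_S$, where the elements $g_S\in A^V$ do not depend on $u$.

For a bit $y$, translation by $yg$ is the operator $1+y\Delta_g$. Hence
\[
E(x^{(u)})=\Big(\prod_{|S|\le L}\big(1+u^S\Delta_{g_S}\big)E\Big)(x)=\sum_{|T|\le dL}u^Tc_T
\]
for some $c_T\in B$ not depending on $u$, because any $d+1$ differences annihilate $E$. Let $c$ be the list of these coefficients.

The input $x^{(u)}$ is uniform and agrees with $x$ on $N(u)$. Given $x$ and $c$, we can thus run the decoder of $u$ and obtain $x_u+h_u(u)z_u$ with probability at least $9/10$. This determines $z_u$, since multiplication by $h_u(u)$ is a bijection of $A'$. By Fano's inequality,
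\[
I(z_u;x,c)\ge\tfrac9{10}\log|A'|-H(1/10)\ge\tfrac13\log|A'|.
\]
The variables $z_u$ are independent of each other and of $x$, so
\[
\binom{m}{\le dL}\log|B|\ge I(z;c\mid x)=I(z;x,c)\ge\sum_{u\in\Omega}I(z_u;x,c).\qedhere
\]
\end{proof}

\subsection{The separation theorem}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Bertrand's postulate there are distinct primes $p_1,p_2\in(\delta m,4\delta m]$. Let $G$ be the disjoint union of $G_{p_1}$ and $G_{p_2}$.

For the first claim, encode each $G_p$ separately by sending the sums $\sum_vv^Sx_v$ modulo $p$ for all $|S|\le p-1$. For fixed $u$, the distance $\operatorname{dist}(u,v)$ is an affine function of $v$. Receiver $u$ can therefore compute
\[
\sum_v\big(1-\operatorname{dist}(u,v)^{p-1}\big)x_v\equiv x_u+\sum_{v\in N(u)}x_v\pmod p,
\]
and hence $x_u$. As $p\le4\delta m\le m/2$, each of the two graphs contributes at most $2^{H(4\delta)m}\log m$ to the rate.

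For the second claim, note that the orders of the Sylow $p_1$-subgroup and the Sylow $p_2$-subgroup of $A$ have product at most $|A|$. So for some $p\in\{p_1,p_2\}$, the subgroup $A'$ of elements of order coprime to $p$ has $|A'|\ge|A|^{1/2}$. Put $L=\lfloor m/p\rfloor$, write $L!=p^aM$ with $p\nmid M$, and define
\[
\varphi(k)=\frac1M\prod_{j=1}^L(jp-k).
\]
This is an integer for every integer $k$. Indeed, if $k\equiv pk'\pmod M$, then the product is congruent modulo $M$ to $p^L\prod_j(j-k')$, which is a multiple of $L!$. Moreover, $\varphi(0)=p^{L+a}$, and $\varphi$ vanishes at the positive multiples of $p$ up to $m$.

Let $\Omega$ be the vertex set of $G_p$, and let $h_v$ be the multilinear polynomial that agrees with $u\mapsto\varphi(\operatorname{dist}(u,v))$ on the cube. It has degree at most $L$, and its coefficients are integers by M\"obius inversion. Since $dL\le\delta m$, Lemma~\ref{lem:correlated} gives
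\[
n^{H(\delta)}\log|B|\ge\frac{2^m}{6}\log|A|=\frac n{12}\log|A|.\qedhere
\]
\end{proof}

\section{Random graphs}\label{sec:random}

Throughout this section we fix $d$ and a field $\F$ of size $q$ and characteristic greater than $d$. The exponents $K,K',\dots$ are positive integers that may depend on $d$ and $q$, and $n$ is sufficiently large in terms of all of these. We put $\ell=\lceil\log n\rceil$.

\begin{definition}[Towers and relative rank]
A \emph{tower} is a sequence $\Q=(\Q_1,\dots,\Q_d)$, where the layer $\Q_e$ is a list of $m_e\ge0$ polynomials of degree at most $e$. The \emph{top form} of a member of $\Q_e$ is its homogeneous part of degree $e$. A \emph{combination in layer $e$} is a linear combination of these top forms with a nonzero coefficient vector.

The \emph{relative rank} of such a combination is the least $r$ for which it lies in the ideal generated by the top forms of $\Q_1,\dots,\Q_{e-1}$ and $r$ further forms with degrees between $1$ and $e-1$. It is infinite if there is no such $r$.
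\end{definition}

Linear substitutions do not increase relative rank. We use the following point count, which comes from the theorem of Lampert and Ziegler relating relative rank to relative bias.

\begin{theorem}[Lampert--Ziegler~\cite{LZ}]\label{thm:LZ}
There is a constant $C$ such that the following holds for all $s\ge1$. Let $\Q$ be a tower on a finite-dimensional space over $\F$ whose members equal their top forms. Suppose that, for every $e$, each combination in layer $e$ has relative rank greater than $C(m_e+\dots+m_d+s)^C$. Then
\[
\big|\,q^{m_1+\dots+m_d}\Pr_x[\Q(x)=0]-1\,\big|\le q^{-s}.
\]
\end{theorem}

The rank required of a layer does not depend on the sizes of the layers below it. This is what makes polynomial bounds possible. It also means that a union bound over the lower layers would be too costly when we analyze a higher one.

\begin{definition}[Regularity]
Let $\Q$ be a tower whose variables are indexed by a subset of $[n]$, and put $\mu_e=m_e+\dots+m_d+\ell$. Layer $e$ is \emph{$K$-regular on a set $S$} if, after the variables outside $S$ are set to zero, every combination in that layer has
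\begin{itemize}
\item at least $\mu_1^K$ nonzero coefficients, when $e=1$;
\item relative rank at least $\mu_e^K$, when $e\ge2$.
\end{itemize}
The tower is $K$-regular on $S$ if all its layers are.
\end{definition}

Regularity depends only on the top forms, and it is preserved when $S$ is enlarged. Note also that $\mu_1\ge\dots\ge\mu_d\ge\ell$.

\subsection{Regular towers}

A regular tower can be solved using only the variables on which it is regular.

\begin{lemma}[Solvability]\label{lem:solve}
There is $K_*$ such that, if $\Q$ is $K_*$-regular on $S$, then every assignment to the variables outside $S$ extends to a common zero of $\Q$.
\end{lemma}

\begin{proof}
Substitute the assignment, and homogenize each member of $\Q_e$ to degree $e$ with a new variable $x_0$. Setting $x_0=0$ recovers the top forms restricted to $S$. For large $K_*$, Theorem~\ref{thm:LZ} thus applies with $s=2$ both before and after setting $x_0=0$. Let $m=m_1+\dots+m_d$. The homogenized tower has at least $\frac34q^{|S|+1-m}$ zeros, and at most $\frac54q^{|S|-m}$ of them have $x_0=0$. Take one of the others and scale it so that $x_0=1$.
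\end{proof}

The next lemma is the regularization procedure of~\cite{LZ}, with an extra step that removes sparse linear forms.

\begin{lemma}[Regularization]\label{lem:regularize}
For every $K$ there is $K'$ such that the following holds. Let $E:\F^n\to\F^t$ be given by polynomials of degree at most $d$, with $E(0)=0$. Then there are a set $S\subseteq[n]$ and a tower $\Q$ on $\F^S$, $K$-regular on $S$, such that $E$ vanishes at every common zero of $\Q$ and
\[
\mu_1\le(t+\ell)^{K'},\qquad n-|S|\le(t+\ell)^{K'}.
\]
\end{lemma}

\begin{proof}
Start with $S=[n]$ and all coordinates of $E$ in layer $d$. Every polynomial in the tower will vanish at $0$. Suppose that some combination in a layer $e$ violates $K$-regularity, and let $P$ be the corresponding combination of the members themselves. Discard one member that has a nonzero coefficient in $P$, and then do the following.

If $e=1$, delete from $S$ the fewer than $\mu_1^K$ variables of $P$, setting them to zero.

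If $e\ge2$, the definition of relative rank lets us write
\[
P=\sum_aR_aQ_a+\sum_{b=1}^rA_bB_b+P',\qquad r<\mu_e^K.
\]
Here the $Q_a$ belong to lower layers, the $A_b$ are forms with degrees between $1$ and $e-1$, and $\deg P'<e$. Add each $A_b$ to the layer of its degree, and add $P'$ to layer $e-1$.

In both cases the new zero set is contained in the old one. Let $M_e$ be $\ell$ plus the number of polynomials ever placed in layers $e,\dots,d$, so that $M_d=t+\ell$. There are at most $M_e$ steps in these layers, and each adds at most $M_e^K$ polynomials. Hence $M_{e-1}\le M_e+M_e^{K+1}\le M_e^{K+2}$. The process therefore stops, with $\mu_1\le M_1$ and at most $M_1^{K+1}$ deleted variables.
\end{proof}

\subsection{Relative rank and bias}

To follow relative rank through a restriction, we translate it into an analytic quantity. For a form $Q$ of degree at most $d$, let $\widetilde Q$ be the symmetric multilinear form with $\widetilde Q(y,\dots,y)=Q(y)$.

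Fix a tower and a layer $e\ge2$, and consider tuples of vectors $x=(x_1,\dots,x_e)$. The \emph{constraints} are the multilinear forms $\widetilde Q((x_i)_{i\in I})$, where $\emptyset\ne I\subsetneq[e]$ and $Q$ runs over the top forms of layer $|I|$. Let $N\le2^d\mu_1$ be their number, and let $Z$ be their common zero set. Fix a nontrivial additive character $\chi$ of $\F$. For a combination $P$ in layer $e$ and subspaces $V_1,\dots,V_e$, define
\[
\beta_P(V_1,\dots,V_e)=q^N\,\Exp_{x_1\in V_1,\dots,x_e\in V_e}\big[\1_Z(x)\,\chi(\widetilde P(x))\big].
\]
We abbreviate $\beta_P(\F^S,\dots,\F^S)$ to $\beta_P(S)$.

Single out a slot $j$ and write $x'$ for the vectors in the other slots. Suppose that $L$ of the constraints involve $x_j$, and let $Z'$ be the event that the remaining $N-L$ vanish. Once $x'$ is fixed, these $L$ constraints become linear forms in $x_j$, which we arrange as the rows of a matrix $\Lambda(x')$. Likewise $\widetilde P$ becomes a row vector $T(x')$. Expanding the $L$ constraints in characters gives
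\begin{equation}\label{eq:slot}
\Exp_{x_j\in V_j}\big[\1_Z\,\chi(\widetilde P)\big]=q^{-L}\,\1_{Z'}\cdot\#\big\{\lambda\in\F^L:\ T+\lambda\Lambda\text{ vanishes on }V_j\big\}.
\end{equation}
In particular, the average over any one slot is nonnegative, and $\beta_P$ can only decrease when a subspace is enlarged. These properties are familiar from the ordinary bias of tensors~\cite{Lovett}.

We also note that any $k$ multilinear forms, each in a nonempty set of slots, vanish together with probability at least $q^{-k}$. To see this, reveal the slots in order and regard each form as a homogeneous linear condition on its last slot.

\begin{lemma}[Rank and bias]\label{lem:bias}
Let $e\ge2$. For every $K$ there is $K'$ such that the following statements hold, where $P$ denotes any combination in layer $e$.
\begin{enumerate}
\item[(a)] If $P$ has relative rank $r$ on $S$, then $\beta_P(S)\ge q^{-2^er}$.
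\item[(b)] If layers $1,\dots,e-1$ are $K'$-regular on $S$ and each $V_j$ contains $\F^S$, then $q^N\Pr_{x_j\in V_j}[Z]\le1+q^{-\mu_e^K}$.
\item[(c)] If layers $1,\dots,e$ are $K'$-regular on $S$, then $\beta_P(S)\le q^{-\mu_e^K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), polarize a decomposition witnessing the relative rank. The terms from lower layers vanish on $Z$. So on $Z$, the form $\widetilde P$ is a sum of at most $2^er$ products of two multilinear forms in complementary nonempty sets of slots. In each product, take the factor that does not involve $x_e$, and let $Y$ be the event that all these factors vanish. Then $\widetilde P=0$ on $Y\cap Z$. Since $Y$ does not depend on $x_e$, the nonnegativity in~\eqref{eq:slot} gives
\[
\beta_P(S)\ge q^N\Pr[Y\cap Z]\ge q^{-2^er}.
\]

For (b), view the constraints as a tower on $V_1\times\dots\times V_e$, with at most $2^dm_a$ members in layer $a$. Take a combination in layer $a$, and choose a set $I$ of $a$ slots whose constraints do not all have coefficient zero. Substitute $x_i=y\in\F^S$ for $i\in I$ and $x_i=0$ otherwise. The combination becomes a combination in layer $a$ of $\Q$, and every lower constraint becomes either zero or a top form of a lower layer of $\Q$. Its relative rank was therefore at least $\mu_a^{K'}$. As $\mu_a\ge\mu_e$, Theorem~\ref{thm:LZ} applies with $s=\mu_e^K+1$ when $K'$ is large.

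For (c), add $\widetilde P$ to this tower as the only member of layer $e$. The same substitution shows that Theorem~\ref{thm:LZ} still applies. Rescaling $x_1$ shows that $\beta_{\alpha P}=\beta_P$ for all $\alpha\ne0$, and so
\[
(q-1)\beta_P(S)=q^{N+1}\Pr[Z,\ \widetilde P=0]-q^N\Pr[Z]\le2q^{-s}\le q^{-\mu_e^K}.\qedhere
\]
\end{proof}

\subsection{Cores and random restrictions}

We first find a small set of variables that witnesses regularity for all combinations at once.

\begin{lemma}[Core]\label{lem:core}
For every $K$ there is $K'$ such that any tower which is $K'$-regular on $S$ is $K$-regular on some $U\subseteq S$ with $|U|\le\mu_1^{K'}$.
\end{lemma}

\begin{proof}
It suffices to find a set for each layer and take the union. For layer $1$, greedily choose $\mu_1^K$ disjoint sets of $m_1$ variables, on each of which the top forms of $\Q_1$ are linearly independent. This is possible if $K'\ge K+1$.

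Now let $e\ge2$, put $s=\mu_e^{K+1}$ and $k=N+s$, and let $\Gamma=\sum_P\beta_P$, summed over all combinations in layer $e$. By Lemma~\ref{lem:bias}(c), we may assume that $\Gamma(\F^S,\dots,\F^S)\le q^{m_e-s}$.

Any one subspace $V_i$ can be shrunk to dimension at most $k$ while increasing $\Gamma$ by at most $q^{m_e-s}$. Indeed, replace it by the image of a uniformly random linear map $\psi:\F^k\to V_i$. A uniform element of the image is $\psi(y)$ for uniform $y$, and $\psi(y)$ is uniform in $V_i$ for each fixed $y\ne0$. Thus each $\beta_P$ grows in expectation by at most $q^{N-k}=q^{-s}$.

We treat the slots $j=1,\dots,e$ in turn. First shrink the other $e-1$ slots as above. The constraints and all the forms $\widetilde P$ then depend on $x_j$ only through a linear map $\pi$ of rank at most $(N+m_e)k^{e-1}$, obtained by inserting basis vectors in the other slots. Choose a set $U_j\subseteq S$ of at most this size with $\pi(\F^{U_j})=\pi(\F^S)$. Replacing $\F^S$ by $\F^{U_j}$ in slot $j$ leaves the distribution of $\pi(x_j)$, and hence $\Gamma$, unchanged. Finally restore the other slots, which does not increase $\Gamma$.

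The set $U=U_1\cup\dots\cup U_e$ has size polynomial in $\mu_1$, and $\beta_P(U)\le e^2q^{m_e-s}$ for all $P$. By Lemma~\ref{lem:bias}(a), each $P$ has relative rank at least $2^{-e}(s-m_e-2\log d)\ge\mu_e^K$ on $U$.
\end{proof}

The main step is to show that regularity passes to a random subset. For ranks of a single tensor, such a theorem was proved by Bri\"et and Castro-Silva~\cite{BCS}. Like them, we restrict one slot at a time and then take the union of the random sets. To handle the lower layers, we first reserve a set on which they are regular, and keep this set in every slot.

\begin{lemma}[Restricting one slot]\label{lem:slot}
Let $e\ge2$, let $F\subseteq U\subseteq[n]$, and fix subspaces in all slots other than $j$. For $S\subseteq U$, let $b(S)$ be the value of $\beta_P$ when slot $j$ is $\F^S$. Suppose that $q^N\Pr[Z]\le1+\eta$ when slot $j$ is $\F^F$, where $\eta\le1$. If $I$ is a $\sigma$-random subset of $U$, then for every integer $k\ge1$,
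\[
\Exp_I\,b(F\cup I)\le2\eta+2(1-\sigma)^k+(nq)^k\,b(U).
\]
\end{lemma}

\begin{proof}
For a function $f$ of $x'$, write $\langle f\rangle=q^{N-L}\,\Exp_{x'}[\1_{Z'}f]$. Define
\[
\nu_S=\#\{\lambda:\ T+\lambda\Lambda\text{ vanishes on }\F^S\},\qquad
\kappa=\#\{\lambda:\ \lambda\Lambda\text{ vanishes on }\F^F\}.
\]
Equation~\eqref{eq:slot} gives $b(S)=\langle\nu_S\rangle$, and the same computation without $\widetilde P$ gives $\langle\kappa\rangle\le1+\eta$. Also $\langle1\rangle\ge1$, because $Z'$ is defined by $N-L$ multilinear forms. As $\kappa$ is a positive integer, it follows that
\[
\langle1\rangle\le2\qquad\text{and}\qquad\langle\kappa\,\1_{\kappa>1}\rangle\le2\langle\kappa-1\rangle\le2\eta.
\]
The set counted by $\nu_F$ is either empty or a coset of the space counted by $\kappa$. Hence $\nu_{F\cup I}\le\kappa$, and the points $x'$ with $\kappa>1$ contribute at most $2\eta$.

If $\kappa=1$, then at most one $\lambda$ makes $T+\lambda\Lambda$ vanish on $\F^F$. This $\lambda$ is counted by $\nu_{F\cup I}$ exactly when $I$ misses the support of $T+\lambda\Lambda\in\F^U$. The points for which this support has size at least $k$ contribute at most $2(1-\sigma)^k$ in expectation.

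There remain at most $(nq)^k$ vectors $w\in\F^U$ with smaller support. Each contributes at most
\[
\big\langle\#\{\lambda:\ T+\lambda\Lambda=w\}\big\rangle=q^N\,\Exp_x\big[\1_Z\,\chi(\widetilde P)\,\chi(-w\cdot x_j)\big],
\]
where $x_j$ now ranges over $\F^U$. Average first over a slot other than $j$. By~\eqref{eq:slot}, this turns $\1_Z\chi(\widetilde P)$ into a nonnegative function, and it does not affect the last factor. The expression is therefore at most $b(U)$.
\end{proof}

\begin{lemma}[Random restriction]\label{lem:restrict}
For every $K$ there is $K'$ such that any tower which is $K'$-regular on $U$ is $K$-regular on at least half of the subsets of $U$.
\end{lemma}

\begin{proof}
Set $K_d=K$. For $e=d,\dots,1$, choose $K_{e-1}>K_e$ large enough to serve as $K'$ in Lemma~\ref{lem:bias} for the exponent $K_e+2d+1$. We take $K'=K_0$.

Let $\sigma=1/(d(d+1))$ and $F_0=\emptyset$. Obtain $F_e$ from $F_{e-1}$ by adding $e$ fresh independent $\sigma$-random subsets of $U$. Then $F_d$ is a $\rho$-random subset for some $\rho\le1/2$. By monotonicity, it suffices to show that with probability $1-o(1)$ each layer $e$ is $K_e$-regular on $F_e$.

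A combination in layer $1$ has at least $\mu_1^{K_1+1}$ nonzero coefficients in $U$. By the Chernoff bound, at least $\mu_1^{K_1}$ of them lie in $F_1$, except with probability at most $\exp(-\sigma\mu_1^2/8)$. A union bound over the fewer than $q^{\mu_1}$ combinations settles this layer.

Let $e\ge2$, and fix $F_{e-1}$ on which all lower layers are $K_{e-1}$-regular. Let $I_1,\dots,I_e$ be the new random sets. For a combination $P$ in layer $e$ and $0\le j\le e$, put
\[
b_j=\beta_P\big(\F^{F_{e-1}\cup I_1},\dots,\F^{F_{e-1}\cup I_j},\F^U,\dots,\F^U\big),\qquad s_j=\mu_e^{K_e+1+2(e-j)}.
\]
We claim that $\Exp\,b_j\le q^{-s_j}$. For $j=0$, this follows from Lemma~\ref{lem:bias}(c).

For $j\ge1$, Lemma~\ref{lem:bias}(b) allows us to apply Lemma~\ref{lem:slot} with $F=F_{e-1}$ and $\eta=q^{-s_0}$, whatever the sets $I_1,\dots,I_{j-1}$ are. Take $k=\lceil2s_j\ln q/\sigma\rceil$, so that $(1-\sigma)^k\le q^{-2s_j}$. Since $s_{j-1}\ge\ell^2s_j$, we have $(nq)^k\le q^{s_{j-1}/2}$ for large $n$. Thus
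\[
\Exp\,b_j\le2q^{-s_0}+2q^{-2s_j}+q^{-s_{j-1}/2}\le q^{-s_j},
\]
which proves the claim.

Now $\beta_P(F_e)\le b_e$. By Markov's inequality and a union bound, all combinations satisfy $\beta_P(F_e)\le q^{-s_e/2}$, except with probability at most $q^{m_e-s_e/2}=o(1)$. Lemma~\ref{lem:bias}(a) then shows that their relative ranks on $F_e$ are at least $2^{-e-1}s_e\ge\mu_e^{K_e}$.
\end{proof}

\subsection{The lower bound for random graphs}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $t=\lfloor n^c\rfloor$, with $c>0$ to be chosen. Shorter codes can be padded with zeros, so it is enough to rule out maps $E:\F^n\to\F^t$. We may assume that $E(0)=0$.

Let $K_*$ be as in Lemma~\ref{lem:solve}. Apply Lemmas~\ref{lem:regularize}, \ref{lem:core} and~\ref{lem:restrict} in this order, with their exponents chosen in the reverse order. We obtain a bound $M=(t+\ell)^{O(1)}$, independent of $E$, together with sets $U\subseteq S\subseteq[n]$ and a tower $\Q$ on $\F^S$ such that:
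\begin{itemize}
\item $E$ vanishes at every common zero of $\Q$;
\item $n-|S|$, $|U|$ and $\mu_1$ are at most $M$;
\item the family $\mathcal F$ of subsets of $U$ on which $\Q$ is $K_*$-regular contains at least half of all subsets of $U$.
\end{itemize}

The pair $(U,\mathcal F)$ is determined by $U$, the sizes of the layers, and the top forms restricted to $U$. As $E$ varies, the number of possible pairs is therefore at most
\[
(n+1)^M(M+1)^d\,q^{M^{d+1}}.
\]
Choose $c$ so small that $M^{d+1}\le\sqrt n$ for large $n$. The number of pairs is then $e^{o(n)}$, and the conclusion of Lemma~\ref{lem:sampling} holds for them with probability $1-o(1)$.

In that event, every $E$ has a vertex $v\in S\setminus U$ such that $\Q$ is $K_*$-regular on $F=U\setminus N(v)$. Set $x_v=1$, and set all other variables outside $F$ to zero. By Lemma~\ref{lem:solve}, this assignment extends to a common zero $x$ of $\Q$. Then $E(x)=E(0)$, and $x$ agrees with $0$ on $N(v)$ but not at $v$. So $E$ is not an index code.
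\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

For linear codes over a field, Lemma~\ref{lem:correlated} is a form of the classical inequality that the minranks of an $n$-vertex graph and its complement have product at least $n$~\cite{Peeters,LS}. The usual proof multiplies two matrices entrywise, and so needs linear decoders. Passing to correlated inputs removes every assumption on the decoders and also accommodates errors.

Lemmas~\ref{lem:core} and~\ref{lem:restrict} have counterparts for a single tensor. Karam~\cite{Karam} showed that several tensor ranks are witnessed by small subtensors. The restriction theorem of~\cite{BCS} loses only a constant factor in rank, whereas ours has a polynomial loss involving $\log n$. What we need in exchange is a statement relative to lower layers that may be far larger than the rank being preserved.

In odd characteristic, the first new case of Theorem~\ref{thm:random} is $d=3$. Indeed, a quadratic code $E$ with linear part $E_1$ satisfies $E(x)-E(-x)=2E_1(x)$. If $E_1(x)=0$ and $x$ vanishes on $N(v)$, then $x_v=-x_v$, so $E_1$ is itself an index code. The bound $\Omega(n/\log n)$ of~\cite{GRW} thus holds for $d=2$. We do not know whether it holds for every fixed degree.

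It would be interesting to remove the assumption on the characteristic from Theorem~\ref{thm:random}, in particular for $\F_2$. We use it both in Theorem~\ref{thm:LZ} and to polarize forms. Finally, the proof of Theorem~\ref{thm:explicit} stops at degree proportional to $\log n$. Can codes of degree $n^\varepsilon$, for some fixed $\varepsilon>0$, also miss capacity by a polynomial factor?

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, The Shannon capacity of a union, \emph{Combinatorica} 18 (1998).

\bibitem{AHLSW} N. Alon, A. Hassidim, E. Lubetzky, U. Stav and A. Weinstein, Broadcasting with side information, \emph{Proc. FOCS} (2008). arXiv:0806.3246.

\bibitem{BBJK} Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, Index coding with side information, \emph{Proc. FOCS} (2006).

\bibitem{BK} Y. Birk and T. Kol, Informed-source coding-on-demand (ISCOD) over broadcast channels, \emph{Proc. INFOCOM} (1998).

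\bibitem{BKL} A. Blasiak, R. Kleinberg and E. Lubetzky, Lexicographic products and the power of non-linear network coding, \emph{Proc. FOCS} (2011).

\bibitem{BCS} J. Bri\"et and D. Castro-Silva, Random restrictions of high-rank tensors and polynomial maps, \emph{Discrete Analysis} 2024:9.

\bibitem{DFZ} R. Dougherty, C. Freiling and K. Zeger, Insufficiency of linear coding in network information flow, \emph{IEEE Trans. Inform. Theory} 51 (2005).

\bibitem{ESG} S. El Rouayheb, A. Sprintson and C. Georghiades, On the index coding problem and its relation to network coding and matroid theory, \emph{IEEE Trans. Inform. Theory} 56 (2010). arXiv:0810.0068.

\bibitem{FW} P. Frankl and R. M. Wilson, Intersection theorems with geometric consequences, \emph{Combinatorica} 1 (1981).

\bibitem{GRW} A. Golovnev, O. Regev and O. Weinstein, The minrank of random graphs, \emph{IEEE Trans. Inform. Theory} 64 (2018).

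\bibitem{HL} I. Haviv and M. Langberg, On linear index coding for random graphs, \emph{Proc. ISIT} (2012).

\bibitem{Karam} T. Karam, High-rank subtensors of high-rank tensors, preprint (2022). arXiv:2207.08030.

\bibitem{LZ} A. Lampert and T. Ziegler, Relative rank and regularization, \emph{Forum Math. Sigma} 12 (2024).

\bibitem{Lovett} S. Lovett, The analytic rank of tensors and its applications, \emph{Discrete Analysis} 2019:7.

\bibitem{LS} E. Lubetzky and U. Stav, Non-linear index coding outperforming the linear optimum, \emph{IEEE Trans. Inform. Theory} 55 (2009). arXiv:0806.1919.

\bibitem{Peeters} R. Peeters, Orthogonal representations over finite fields and the chromatic number of graphs, \emph{Combinatorica} 16 (1996).

\bibitem{RG} S. Riis and M. Gadouleau, Max-flow min-cut theorems for multi-user communication networks, preprint (2010). arXiv:1012.5224.

\end{thebibliography}

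\end{document}
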